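\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\spm}{\mathfrak{sp}_{2m}}
\newcommand{\vare}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\te}{\tilde e}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SSOT}{SSOT}

\title[A short proof of the crystal structure on King tableaux]{A short proof of Lee's crystal structure on King tableaux and semistandard oscillating tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
King's tableaux of 1976 enumerate the weights of an irreducible representation of $Sp(2m)$. In 2019, Lee defined local operators on these tableaux, and on the equivalent semistandard oscillating tableaux, and showed that they give the crystal of the representation. His proof goes through symmetric matrices and Kwon's model for a Kirillov--Reshetikhin crystal. We give a short proof that works with the operators directly and treats two of them at a time. It consists of one lemma on bracketed words and one calculation in four coordinates. As an application, we obtain Lee's conjectured rule for the product of a symplectic character and a Schur polynomial.
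\end{abstract}

\maketitle

\section{Introduction}

There are two standard tableau models for the irreducible representations of $Sp(2m)$. The tableaux of King \cite{Kin} are easy to define, while those of Kashiwara and Nakashima \cite{KN} come with a crystal structure in the sense of \cite{Kas1}. One can carry that structure over to King tableaux along a weight-preserving bijection, such as the one of Sheats \cite{She} or the one given by Littelmann's patterns \cite{Lit}, but this alone does not describe the operators. Lee \cite{Lee} found an explicit rule. It is stated on semistandard oscillating tableaux, which are King tableaux with all shapes complemented, and it is \emph{local}: the $i$-th operator involves only the letters $i,\overline i,i+1,\overline{i+1}$. Lee's correspondence between the two kinds of tableaux has since been used for Howe duality \cite{HK} and for $q$-weight multiplicities \cite{CKL}.

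The proof in \cite{Lee} starts from a theorem of Kwon \cite{Kwo}, by which certain symmetric matrices form the crystal of a rectangular weight. An insertion algorithm extending that of \cite{CDDSY} matches these matrices with oscillating tableaux of empty shape. Kwon's operators are then followed through the algorithm, first to show that they become local and then to identify them with the explicit rule. Finally, other shapes are embedded in a rectangular shape of higher rank.

In this paper we prove the same theorem, for the same operators, without any of these steps. We take the explicit rule as the definition, so that locality needs no proof. A crystal with a single highest weight element can be recognized by looking at two colors at a time, and this leaves two things to check. For the colors $1,\ldots,m-1$, we repeat a move that already occurs in Lee's rule until the tableau has become a word, on which the operators act by the usual bracketing. For the colors $0$ and $1$, only four parameters matter, and a linear change of them gives the standard coordinates on an $\mathfrak{sp}_4$-crystal. Apart from textbook properties of crystals, the only result we quote for the main theorem is Kashiwara's embedding theorem \cite{Kas2}, and we need it only in rank two.

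The tools are not new. The reduction to two colors is due to Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki \cite{KMN}. The move in Lee's rule is a case of Fomin's local rule \cite{Fom}, and iterating it amounts to the internal insertion of Sagan and Stanley \cite{SS}, which is known to respect crystal operators (see \cite{IMS}). We prove the forms of these facts that we use. Our rank two coordinates were suggested by the string parametrization in \cite{Lit}. What we add is the observation that these tools apply to Lee's rule directly.

Section 2 contains the definitions and the statements. Section 3 recalls what we need about crystals and describes the operators. In Section 4 we relate the two kinds of tableaux and check that the operators are well defined. The main theorem is proved in Section 5. Section 6, which the proof does not depend on, gives an application.

\section{Definitions and the main result}

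Partitions are padded with zeros. We write $\lambda\prec\nu$, or $\nu\succ\lambda$, if $\nu/\lambda$ is a horizontal strip, that is, if $\nu_1\geq\lambda_1\geq\nu_2\geq\lambda_2\geq\cdots$. A \emph{vector} is a finitely supported sequence $x=(x_1,x_2,\ldots)$ of non-negative integers, and $|x|$ is its sum. Fix $m\geq1$, $g\geq 0$ and a partition $\mu$ with at most $m$ rows and at most $g$ columns. Its complement in the $m\times g$ rectangle is $\hat\mu=(g-\mu_m,\ldots,g-\mu_1)$.

\subsection{King tableaux}

\begin{definition}
The set $K(\mu,m)$ of \emph{King tableaux} consists of the semistandard tableaux of shape $\mu$ in the alphabet $1<\overline1<\cdots<m<\overline m$ that have no entry smaller than $r$ in row $r$, for any $r$. The $i$-th coordinate of the \emph{weight} of such a tableau is the number of entries $i$ minus the number of entries $\overline i$.
\end{definition}

\subsection{Semistandard oscillating tableaux}

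\begin{definition}
The set $\SSOT_g(\hat\mu,m)$ of \emph{semistandard oscillating tableaux} consists of the chains of partitions
\[
T:\qquad \emptyset=\lambda^0\prec\nu^1\succ\lambda^1\prec\nu^2\succ\cdots\prec\nu^m\succ\lambda^m=\hat\mu
\]
with $\nu^i_1\leq g$ for all $i$. The $i$-th \emph{strip} of $T$ is the pair of vectors
\[
u^i=\nu^i-\lambda^{i-1},\qquad d^i=\nu^i-\lambda^i,
\]
and its \emph{size} is $|u^i|+|d^i|$. The (crystal) weight of $T$ is $\wt(T)=(\beta_1,\ldots,\beta_m)$, where $\beta_i=g-|u^i|-|d^i|$.
\end{definition}

The sequence $u^1,d^1,\ldots,u^m,d^m$ determines $T$. A horizontal strip adds at most one row, so $\nu^i$ and $\lambda^i$ have at most $i$ rows. In \cite{Lee} the $i$-th strip is recorded by its \emph{row sequence}, the weakly decreasing list with $u^i_r$ copies of $r$ and $d^i_r$ copies of $\overline r=-r$.

\subsection{Main theorems}
The following are Theorems 2.7 and 2.8 of \cite{Lee}. We write $\B(\mu)$ for the crystal of the irreducible $\spm$-module with highest weight $\mu$.

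\begin{thm}\label{main1}
There is a weight-preserving bijection $\Psi\colon K(\mu,m)\to\SSOT_g(\hat\mu,m)$.
\end{thm}

\begin{thm}\label{main2}
Lee's operators $\te_i,\tf_i$ $(0\leq i<m)$, described in Section \ref{operators}, make $\SSOT_g(\hat\mu,m)$ an $\spm$-crystal isomorphic to $\B(\mu)$. Through $\Psi$, the same holds for $K(\mu,m)$.
\end{thm}

For $\mu=(g^m)$, Lee also gives a weight-preserving bijection with Kwon's symmetric matrices. We do not need it. That such a bijection exists follows from Theorem \ref{main2}, since those matrices also realize $\B((g^m))$ by \cite{Kwo}.

\section{Crystals and the operators}

\subsection{Background}
General references are \cite{BS,Kas1}. We label the Dynkin diagram by $I=\{0,1,\ldots,m-1\}$ as in \cite{Lee}. If $\epsilon_1,\ldots,\epsilon_m$ is the standard basis of $\mathbb Z^m$, then
\[
\alpha_0=2\epsilon_1,\qquad \alpha_0^\vee=\epsilon_1,\qquad \alpha_i=\alpha_i^\vee=\epsilon_{i+1}-\epsilon_i\quad(i\geq1),
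\]
and the partition $\mu$ stands for the dominant weight $(\mu_m,\ldots,\mu_1)$.

A \emph{crystal} is a set $B$ with maps $\wt\colon B\to\mathbb Z^m$ and $\te_i,\tf_i\colon B\to B\cup\{0\}$, subject to two conditions. First, $\te_ix=y$ if and only if $\tf_iy=x$, and then $\wt(y)=\wt(x)+\alpha_i$. Second, $\varphi_i(x)-\vare_i(x)=\langle\wt(x),\alpha_i^\vee\rangle$, where $\vare_i(x)$ and $\varphi_i(x)$ are the numbers of times that $\te_i$ and $\tf_i$ can be applied to $x$ without giving $0$. An element killed by all $\te_i$ is a \emph{highest weight element}.

For $J\subset I$, a \emph{$J$-component} is a connected component for the operators with indices in $J$. It is \emph{regular} if, as a colored graph, it is the crystal of a finite-dimensional irreducible module over the semisimple Lie algebra with Dynkin diagram $J$. In that case it has exactly one element $y$ killed by all $\te_j$ with $j\in J$, its \emph{top}, and the numbers $\langle\wt(y),\alpha_j^\vee\rangle$, $j\in J$, determine it up to isomorphism. The crystal $\B(\mu)$ is connected and all its $J$-components are regular.

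The next lemma is a case of \cite[Proposition 2.4.4]{KMN}. We include a proof, by an induction of the kind used in \cite{Ste}.

\begin{lemma}\label{ranktwo}
Let $B$ be a finite crystal with exactly one highest weight element $x_0$, of weight $\mu$. If all $J$-components with $|J|\leq2$ are regular, then $B\cong\B(\mu)$.
\end{lemma}

\begin{proof}
Each $x\in B$ is reached from $x_0$ by operators $\tf_i$. Their number, the \emph{depth} of $x$, is determined by $\wt(x)$. By induction on depth we build a weight-preserving map $\theta\colon B\to\B(\mu)$ that commutes with all $\te_j$. Let $\theta(x_0)$ be the highest weight element.

Given $x\neq x_0$, fix $i$ with $\te_ix\neq0$. For $j\in I$ put $J=\{i,j\}$, and let $y\neq x$ be the top of the $J$-component $C$ of $x$. Then $\theta(y)$ is the top of its own $J$-component and has the weight of $y$, so there is an isomorphism $\theta_J$ from $C$ onto that component. On elements of $C$ of smaller depth than $x$, the maps $\theta$ and $\theta_J$ coincide, because they agree at $y$ and commute with $\te_i$ and $\te_j$. Hence $\theta_J(x)=\tf_i\theta(\te_ix)$, which does not depend on $j$. Call this element $\theta(x)$. Then $\te_j\theta(x)=\theta_J(\te_jx)=\theta(\te_jx)$ for every $j$, as required.

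The map $\theta$ preserves $\wt$ and $\vare_j$, hence also $\varphi_j$, so it commutes with $\tf_j$. It is onto because $\B(\mu)$ is connected. It is injective by induction on depth, since $\theta(x)=\theta(x')$ implies $\theta(\te_ix)=\theta(\te_ix')$ for all $i$.
\end{proof}

We also use Kashiwara's embedding, for $m=2$ only. Let $i_1,i_2,i_3,\ldots$ be the sequence $0,1,0,1,\ldots$. For a vector $z$ put
\[
\sigma_k(z)=z_k+\sum_{j>k}\langle\alpha_{i_j},\alpha_{i_k}^\vee\rangle z_j,\qquad
\vare_i(z)=\max\{\sigma_k(z)\mid i_k=i\}.
\]
Let $\tf_iz$ be the result of adding $1$ to $z_k$, where $k$ is the smallest index with $i_k=i$ and $\sigma_k(z)=\vare_i(z)$.

\begin{thm}[{\cite{Kas1,Kas2}; see \cite[Section 2.4]{NZ}, \cite[Section 3]{Nak}}]\label{embedding}
Let $m=2$. There is an injective map $\iota$ from $\B(\mu)$ to vectors which sends the highest weight element to the zero vector, preserves $\vare_0$ and $\vare_1$, and satisfies $\iota(\tf_ix)=\tf_i\iota(x)$ whenever $\tf_ix\neq0$.
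\end{thm}

\subsection{Words}\label{words}
In a word on $\{1,\ldots,n\}$, read each $i$ as an opening bracket and each $i+1$ as a closing bracket, and pair brackets as usual. The operator $f_i$ turns the leftmost unpaired $i$ into $i+1$, and $e_i$ turns the rightmost unpaired $i+1$ into $i$. The result is $0$ if there is no such letter. This is the crystal of a tensor power of the vector representation of $\mathfrak{gl}_n$, so all its $J$-components are regular. For words on $\{1,2\}$ we write $e,f$ for $e_1,f_1$.

The operators $e_i,f_i$ do not alter which positions are paired. They also keep a weakly decreasing factor weakly decreasing, since they can change only its first $i$ or its last $i+1$.

Given vectors $x^1,\ldots,x^n$, form the \emph{rows} $R_r=n^{x^n_r}\cdots2^{x^2_r}1^{x^1_r}$, where the exponents denote repetition, and the words
\[
W^+(x^1,\ldots,x^n)=R_1R_2R_3\cdots,\qquad W^-(x^1,\ldots,x^n)=\cdots R_3R_2R_1.
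\]
Rows stay weakly decreasing under $e_i$ and $f_i$. So these operators act on tuples of vectors through $W^+$ or $W^-$, and on pairs of tuples through a product $W^-W^+$, keeping all row lengths fixed.

The condition $\lambda\prec\lambda+x\prec\lambda+x+y$ says that $W^+(x,y)$ is the reading word of a semistandard tableau of shape $(\lambda+x+y)/\lambda$, the rows being read from the top down and each from right to left. Likewise, $\kappa\succ\kappa-x\succ\kappa-x-y$ says that $W^-(x,y)$ is the reading word of a semistandard tableau on the shape $\kappa/(\kappa-x-y)$ rotated by $180^\circ$. It is standard that $e$ and $f$ preserve the semistandard tableaux of a skew shape. Therefore they preserve each of these two conditions.

\subsection{The operators on oscillating tableaux}\label{operators}
Let $T\in\SSOT_g(\hat\mu,m)$. Its first strip is $u^1=(a)$, $d^1=(b)$, with $0\leq b\leq a\leq g$. The operator $\tf_0$ adds $1$ to both $a$ and $b$, and gives $0$ if $a=g$. The operator $\te_0$ subtracts $1$ from both, and gives $0$ if $b=0$.

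For the other operators, define the \emph{toggle} of a pair of vectors $(d,u)$ to be the pair $(\bar u,\bar d)$ given by
\begin{equation}\label{toggle}
\bar u_r=u_r-c_r+c_{r-1},\qquad \bar d_r=d_r-c_r+c_{r-1},
\end{equation}
where $c_r=\min(d_r,u_r)$ and $c_0=0$. Since $\min(\bar u_r,\bar d_r)=c_{r-1}$, the toggle is a bijection from all pairs of vectors onto the pairs with $\min(\bar u_1,\bar d_1)=0$.

For $1\leq i<m$, let $(\bar u^{i+1},\bar d^i)$ be the toggle of $(d^i,u^{i+1})$, and put
\[
W_i(T)=W^-(\bar d^i,d^{i+1})\,W^+(u^i,\bar u^{i+1}).
\]
To obtain $\te_iT$ or $\tf_iT$, apply $e$ or $f$ to this word, read off the four new vectors, and undo the toggle. The result is $0$ if the operator kills the word. Only the strips $i$ and $i+1$ are read or changed.

This is the rule of \cite[Section 3.4]{Lee}. The toggle is the operation written $\uparrow$ there. Lee's multiset $C_i(T)$ has $u^i_r$ copies of $r$ and $\bar d^i_r$ copies of $-r$, and his $D_i(T)$ has $\bar u^{i+1}_r$ copies of $r$ and $d^{i+1}_r$ copies of $-r$. List their elements together in increasing order, with $D_i(T)$ first in case of ties, and write $1$ for an element of $C_i(T)$ and $2$ for an element of $D_i(T)$. The result is $W_i(T)$, and Lee's pairing of $p\in C_i(T)$ with $q\in D_i(T)$ for $p<q$ is the bracketing.

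\begin{example}
In \cite[Example 3.3]{Lee}, the second and third strips have row sequences $(11\overline1)(21\overline2)$. Thus $u^2=(2,0)$, $d^2=(1,0)$, $u^3=(1,1)$, $d^3=(0,1)$. The toggle gives $\bar u^3=(0,2)$ and $\bar d^2=(0,1)$, so $W_2(T)=21\cdot11\cdot22$, with the first two letters unpaired. Applying $f$ gives $22\cdot11\cdot22$, which corresponds to $(11)(22\overline2\,\overline2)$. Applying $e$ gives $11\cdot11\cdot22$, which corresponds to $(11\overline1\,\overline1)(11)$.
\end{example}

\section{Bijections for the main theorems}

The bijection $\Psi$ is Lee's.

\begin{proof}[Proof of Theorem \ref{main1}]
Given a King tableau, let $\tau^{2i-1}$ and $\tau^{2i}$ be the shapes filled by the entries $\leq i$ and $\leq\overline i$. This identifies $K(\mu,m)$ with the chains $\emptyset=\tau^0\prec\cdots\prec\tau^{2m}=\mu$ in which $\tau^{2i-1}$ and $\tau^{2i}$ fit in the $i\times g$ rectangle. Let $\nu^i$ and $\lambda^i$ be their complements in that rectangle:
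\[
\nu^i_r=g-\tau^{2i-1}_{i+1-r},\qquad\lambda^i_r=g-\tau^{2i}_{i+1-r}\qquad(1\leq r\leq i).
\]
Under this substitution the inequalities $\tau^{2i-2}\prec\tau^{2i-1}\prec\tau^{2i}$ become the inequalities $\lambda^{i-1}\prec\nu^i\succ\lambda^i$, so we get a bijection onto $\SSOT_g(\hat\mu,m)$. The tableau has $g-|u^i|$ entries $i$ and $|d^i|$ entries $\overline i$, so the weight is preserved.
\end{proof}

On shapes, the toggle replaces a valley by a peak.

\begin{lemma}\label{peak}
Let $\nu,\nu'$ be partitions, let $d,u$ be vectors with $\nu-d=\nu'-u=:\lambda$, and let $(\bar u,\bar d)$ be the toggle of $(d,u)$. Then $\nu+\bar u=\nu'+\bar d=:\kappa$ and $\kappa_1=\max(\nu_1,\nu'_1)$. Moreover, $\nu\succ\lambda\prec\nu'$ if and only if $\nu\prec\kappa\succ\nu'$.
\end{lemma}

\begin{proof}
By \eqref{toggle}, both sums have $r$-th entry $\max(\nu_r,\nu'_r)+c_{r-1}$, and $c_r=\min(\nu_r,\nu'_r)-\lambda_r$ for $r\geq1$. Hence
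\[
\kappa_{r+1}+\lambda_r=\max(\nu_{r+1},\nu'_{r+1})+\min(\nu_r,\nu'_r).
\]
So $\lambda_r$ lies in the interval $[\max(\nu_{r+1},\nu'_{r+1}),\min(\nu_r,\nu'_r)]$ if and only if $\kappa_{r+1}$ does. Taken over all $r\geq 1$, these are the two interlacing conditions.
\end{proof}

\begin{proposition}\label{welldefined}
The operators of Section \ref{operators} are well defined and make $\SSOT_g(\hat\mu,m)$ a crystal.
\end{proposition}

\begin{proof}
The operators $\te_0,\tf_0$ fix $\lambda^1=(a-b)$, and $\tf_0$ lowers the weight by $\alpha_0$. Also $\varphi_0-\vare_0=(g-a)-b=\beta_1$.

Let $i\geq1$. By Lemma \ref{peak}, toggling $(d^i,u^{i+1})$ produces a chain
\[
\lambda^{i-1}\prec\nu^i\prec\kappa\succ\nu^{i+1}\succ\lambda^{i+1}
\]
with successive differences $u^i,\bar u^{i+1},\bar d^i,d^{i+1}$. By Section \ref{words}, applying $e$ or $f$ to $W_i(T)$ gives another such chain, with the same $\lambda^{i-1},\kappa,\lambda^{i+1}$. The condition $\min(\bar u^{i+1}_1,\bar d^i_1)=0$ says that the two rows of $W_i(T)$ where $W^-$ and $W^+$ meet form a weakly decreasing factor, so it is preserved. Hence the toggle can be undone, and by Lemma \ref{peak} the new $\lambda^i$ interlaces its neighbors. The bound $g$ is respected because $\kappa_1=\max(\nu^i_1,\nu^{i+1}_1)$ is unchanged. Finally, $W_i(T)$ has $g-\beta_i$ letters $1$ and $g-\beta_{i+1}$ letters $2$, so the crystal axioms follow from those for words.
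\end{proof}

Note that $\te_i$ and $\tf_i$ change only $\nu^i,\lambda^i,\nu^{i+1}$ when $i\geq1$, and only $\nu^1$ when $i=0$. On King tableaux they therefore affect only the letters $i,\overline i,i+1,\overline{i+1}$, respectively $1,\overline 1$.

\section{Crystal structure on SSOT}

We now verify the hypotheses of Lemma \ref{ranktwo}.

\begin{lemma}\label{highest}
The crystal $\SSOT_g(\hat\mu,m)$ has exactly one highest weight element. Its weight is $\mu$, and it has $d^i=0$ and $u^i$ supported in row $i$, for all $i$.
\end{lemma}

\begin{proof}
Let $T$ be a highest weight element. We show by induction that $d^i=0$ and that $u^i$ is supported in row $i$. For $i=1$ this is the condition $\te_0T=0$. If it holds for $i$, then the toggle does not change $d^i$ or $u^{i+1}$, and every $1$ of $W_i(T)$ lies in row $i$ of the factor $W^+$. Every $2$ is paired, so it lies in a later row of that factor. Thus $d^{i+1}=0$, and $u^{i+1}$ is supported in row $i+1$.

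The final shape now forces $u^i_i=\hat\mu_i$. Conversely, these vectors define a tableau $T$ with $\te_0T=0$ and $W_i(T)=1^{\hat\mu_i}2^{\hat\mu_{i+1}}$. It is a highest weight element of weight $(\mu_m,\ldots,\mu_1)$.
\end{proof}

\subsection{The colors $1,\ldots,m-1$}
To \emph{pass $d$ to the right} through a pair of vectors $(x,y)$, toggle $(d,x)$ to $(x',d')$ and then toggle $(d',y)$ to $(y',d'')$. This turns the sequence $d,x,y$ into $x',y',d''$. Passing $u$ \emph{to the left} similarly turns $x,y,u$ into $u'',x',y'$, by toggling first $(y,u)$.

\begin{lemma}\label{pass}
Pass $d$ to the right through $(x,y)$. Then $W^+(x,y)$ and $W^+(x',y')$ have the same subword of unpaired letters. If $e$ or $f$ is applied to $(x,y)$ through $W^+$ before the passage, with nonzero result, then the same operator is applied to $(x',y')$, and $d''$ is unchanged. The same statements hold for passing $u$ to the left, with $W^-$ in place of $W^+$.
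\end{lemma}

\begin{proof}
Put $p_r=\min(d_r,x_r)$ and $k_r=\min(d_r-p_r,y_r)$, with $p_0=k_0=0$. The last $\min(d_r,x_r+y_r)$ letters of the row $2^{y_r}1^{x_r}$ are $2^{k_r}1^{p_r}$. Cut $W^+(x,y)$ just before this suffix, in every row. The $r$-th piece is
\[
2^{k_{r-1}}\,1^{p_{r-1}}\,2^{y_r-k_r}\,1^{x_r-p_r}.
\]
It contains $l_r=\min(p_{r-1},y_r-k_r)$ pairs; set $l_0=0$. Deleting these pairs leaves
\[
N_r=2^{k_{r-1}+y_r-k_r-l_r}\,1^{p_{r-1}+x_r-p_r-l_r}.
\]
We have $\min(d'_r,y_r)=\min(d_r-p_r+p_{r-1},y_r)=k_r+l_r$, so \eqref{toggle} gives
\[
x'_r=x_r-p_r+p_{r-1},\qquad y'_r=y_r-k_r-l_r+k_{r-1}+l_{r-1}.
\]
Thus the $r$-th row of $W^+(x',y')$ is $2^{l_{r-1}}N_r1^{l_r}$, and
\[
W^+(x',y')=N_1\,(1^{l_1}2^{l_1})\,N_2\,(1^{l_2}2^{l_2})\,N_3\cdots.
\]
Both words therefore reduce to $N_1N_2\cdots$ by deleting pairs. They have the same unpaired letters, and $e,f$ act on both through $N_1N_2\cdots$.

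Applying $e$ or $f$ to $W^+(x,y)$ changes neither the paired positions nor the cuts, which depend only on $d$ and the row lengths. So it fixes the numbers $l_r$ and the lengths of the $N_r$. Hence it commutes with the passage and fixes the row lengths $x'+y'$. It then also fixes $d''=d+(x'+y')-(x+y)$.

The statement for $u$ follows by symmetry. Indeed, \eqref{toggle} is symmetric in $d$ and $u$. Reversing a word and exchanging its letters $1$ and $2$ turns $W^-(x,y)$ into $W^+(y,x)$, and interchanges $e$ and $f$.
\end{proof}

\begin{proposition}\label{typeA}
For $J\subset\{1,\ldots,m-1\}$, every $J$-component of $\SSOT_g(\hat\mu,m)$ is regular.
\end{proposition}

\begin{proof}
Sort the sequence $u^1,d^1,\ldots,u^m,d^m$ by toggling adjacent pairs $(d,u)$ until every $u$ precedes every $d$. Call the result $U^1,\ldots,U^m,D^1,\ldots,D^m$. It does not depend on the order of the toggles: in any order, the $j$-th $d$ meets the $u$'s numbered $j+1,j+2,\ldots$ in turn, and the $k$-th $u$ meets the $d$'s numbered $k-1,k-2,\ldots$ in turn. Put
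\[
W(T)=W^-(D^1,\ldots,D^m)\,W^+(U^1,\ldots,U^m).
\]

Fix $i\geq1$ and sort in the following order. First toggle $(d^i,u^{i+1})$. This creates the blocks $(u^i,\bar u^{i+1})$ and $(\bar d^i,d^{i+1})$. By definition, $\te_i$ and $\tf_i$ act on these two blocks through the word $W^-W^+$, and fix all other vectors. From then on, keep each block together. Every further step either avoids the blocks, or passes a $d$ to the right through the first block, or passes a $u$ to the left through the second. By Lemma \ref{pass}, our description of $\te_i$ and $\tf_i$ remains true after each step. (The operator acts on the same factor of $W^-W^+$ as before, because each factor keeps its unpaired letters.) At the end the blocks are $(U^i,U^{i+1})$ and $(D^i,D^{i+1})$. So $\te_i$ and $\tf_i$ act on the sorted sequence exactly as $e_i$ and $f_i$ do through $W(T)$.

In particular, the row lengths of $W(T)$ are constant on a $J$-component. Together with $W(T)$ they determine the sorted sequence, and hence $T$, since toggles are injective. So $T\mapsto W(T)$ maps each $J$-component isomorphically onto a $J$-component of words.
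\end{proof}

\subsection{The colors $0$ and $1$}

\begin{proposition}\label{typeC}
For $m=2$ we have $\SSOT_g(\hat\mu,2)\cong\B(\mu)$.
\end{proposition}

\begin{proof}
Write $u^1=(a)$, $d^1=(b)$, $u^2=(c,c')$, $d^2=(p,q)$, and put $t=\min(b,c)$. The toggle gives $\bar d^1=(b-t,t)$ and $\bar u^2=(c-t,c'+t)$, so
\[
W_1(T)=2^q1^t\cdot2^p1^{b-t}\cdot2^{c-t}1^a\cdot2^{c'+t}.
\]
Since $\lambda^1\prec\nu^2$, we have $c'+t\leq c'+b\leq a$. So all letters of the last row are paired with letters of $1^a$. As $b-t=0$ or $c-t=0$, the remaining $2$'s are the initial $2^q$ and a run of length $p+c-t$ directly after $1^t$. Therefore
\[
\vare_1(T)=q+\max(0,\,p+c-2t),
\]
and $\tf_1$ acts in the leftmost row exactly when $p+c<2t$. Define
\[
z(T)=(b-t+p,\ \ c+p+q,\ \ t+q,\ \ q,\ 0,0,\ldots).
\]
Using $\langle\alpha_1,\alpha_0^\vee\rangle=-1$ and $\langle\alpha_0,\alpha_1^\vee\rangle=-2$, we find
\begin{align*}
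\sigma_1&=z_1-z_2+2z_3-z_4=t+b-c, & \sigma_3&=z_3-z_4=t,\\
\sigma_2&=z_2-2z_3+2z_4=q+p+c-2t, & \sigma_4&=z_4=q,
\end{align*}
and $\sigma_k=0$ for $k>4$. We claim that $z$ has the properties of $\iota$ in Theorem \ref{embedding}.

The vector $z(T)$ determines $q$, $t$ and $b-c$, hence $b$, $c$ and $p$. The final shape then determines $a$ and $c'$. So $z$ is injective. It sends the highest weight element to the zero vector, by Lemma \ref{highest}. It preserves $\vare_0$ and $\vare_1$, since $\max(\sigma_1,\sigma_3)=b=\vare_0(T)$ and $\max(\sigma_2,\sigma_4)=\vare_1(T)$. It remains to compare the operators $\tf_i$, assuming $\tf_iT\neq0$.
\begin{itemize}
\item If $\sigma_1\geq\sigma_3$, that is $b\geq c$, then $\tf_0$ raises $b$ and fixes $t$. Only $z_1$ changes.
\item If $\sigma_1<\sigma_3$, then $\tf_0$ raises both $b$ and $t$. Only $z_3$ changes.
\item If $\sigma_2\geq\sigma_4$, that is $p+c\geq2t$, then $\tf_1$ acts in the second or third row from the left. It fixes $t$ and $q$, and either lowers $b$ and raises $p$, or lowers $a$ and raises $c$. Only $z_2$ changes.
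\item If $\sigma_2<\sigma_4$, then $\tf_1$ acts in the leftmost row. It lowers $t$, raises $q$, and fixes $b-t$, $c-t$ and $p$. Only $z_4$ changes.
\end{itemize}
In each case the coordinate that changes goes up by $1$. Hence $z(\tf_iT)=\tf_iz(T)$, which proves the claim.

Suppose now that $T$ and $x\in\B(\mu)$ have equal weights and that $z(T)=\iota(x)$. Then they have the same $\vare_i$, and so the same $\varphi_i$. Thus $\tf_iT$ and $\tf_ix$ are either both zero or again related in this way. The two highest weight elements are so related, and they generate the two crystals under $\tf_0$ and $\tf_1$. Hence $\iota^{-1}\circ z$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{welldefined} and Lemmas \ref{highest} and \ref{ranktwo}, it suffices to show that the $J$-components with $|J|\leq2$ are regular. For $|J|=1$ they are strings, which are regular. If $0\notin J$, apply Proposition \ref{typeA}. If $J=\{0,j\}$ with $j\geq2$, the two colors read and change disjoint sets of strips, so each component is a product of two strings and is regular. If $J=\{0,1\}$, the operators involve only the first two strips and fix $\lambda^2$. Each component is then a copy of $\SSOT_g(\lambda^2,2)$, which is regular by Proposition \ref{typeC}.
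\end{proof}

\section{An application}

Let $\chi_\lambda$ be the irreducible character of $Sp(2m)$ indexed by $\lambda$, write $s_\gamma(x^\pm)$ for the Schur polynomial in $x_1^{\pm1},\ldots,x_m^{\pm1}$, and let $\lambda^\tr$ be the conjugate of $\lambda$. For partitions $\lambda,\rho$ with at most $m$ rows, let $X_n(\lambda,\rho)$ be the set of chains
\[
\lambda^\tr=\lambda^0\prec\nu^1\succ\cdots\prec\nu^n\succ\lambda^n=\rho^\tr
\]
of partitions with at most $m$ columns. For $i\geq1$, the proofs of Propositions \ref{welldefined} and \ref{typeA} never use $\lambda^0=\emptyset$. So $\te_i,\tf_i$ $(1\leq i<n)$ act on $X_n(\lambda,\rho)$, and each component is a highest weight $\mathfrak{gl}_n$-crystal whose weight function is the sequence of strip sizes.

This gives the rule in \cite[Conjecture 6.2]{Lee}, with the highest weight condition imposed for all $i>0$ as in the introduction of that paper. It is established there when $\gamma$ is a single row or has at most three columns.

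\begin{thm}
Let $\gamma$ be a partition and $n\geq\gamma_1$. The multiplicity of $\chi_\rho$ in $\chi_\lambda\,s_\gamma(x^\pm)$ is the number of $T\in X_n(\lambda,\rho)$ with strip sizes $\gamma^\tr$ such that $\te_iT=0$ for $1\leq i<n$.
\end{thm}

\begin{proof}
By Sundaram's dual Pieri rule \cite{Sun}, the multiplicity of $\chi_\rho$ in $\chi_\lambda\,s_{(1^k)}(x^\pm)$ is the number of elements of $X_1(\lambda,\rho)$ of size $k$. Hence the $\mathfrak{gl}_n$-character of $X_n(\lambda,\rho)$, in variables $y_1,\ldots,y_n$, is the coefficient of $\chi_\rho$ in
\[
\chi_\lambda\prod_{j=1}^n\sum_{k\geq0}s_{(1^k)}(x^\pm)\,y_j^k=\sum_\gamma\chi_\lambda\,s_\gamma(x^\pm)\,s_{\gamma^\tr}(y),
\]
the equality being the dual Cauchy identity. The coefficient of $s_{\gamma^\tr}(y)$ in this character counts the highest weight elements of weight $\gamma^\tr$.
\end{proof}

\end{document}
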